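\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\def\ZZ{\mathbb Z}
\def\tree{\mathcal{T}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Simplicity by flipping semi-trees]{Simplicity of groups of tree automorphisms by flipping semi-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the simplicity theorem of Banks, Elder and Willis for groups of tree automorphisms with Property $P_k$. The case $k=1$ is Tits' theorem. The proof rests on one condition, that every semi-tree can be moved off itself, which passes to normalised subgroups by a conjugation. It needs no classification of automorphisms, no minimal invariant subtrees and no dynamics on the boundary.
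\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many of the known simple totally disconnected, locally compact groups act on trees, and their simplicity is usually deduced from an independence property of the action. The first criterion of this kind is due to Tits \cite[Th\'eor\`eme 4.5]{Tits}. Banks, Elder and Willis extended his Property $P=P_1$ to a family of Properties $P_k$, and proved the following \cite[Theorem 7.3]{BEW}. If $G$ has Property $P_k$ and stabilises neither an end nor a proper non-empty subtree, then the group $G^{+_k}$ generated by the fixators of the $(k-1)$-neighbourhoods of edges lies in every non-trivial subgroup of $G$ that it normalises. For applications see \cite{CapraceRadu,LLMW,Radu}.

This article gives a simpler proof of that statement (Theorem \ref{thm:simple}), for arbitrary trees and for groups that need not be closed. The earlier proofs known to us are these.
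\begin{itemize}
\item The proof in \cite{BEW} quotes three results of Tits, on groups without translations, on orbits and on normalised subgroups \cite[3.4, 4.1, 4.4]{Tits}. It then moves the axis of a translation into a prescribed semi-tree by following its ends and projections, and solves a commutator equation by a two-sided recursion.
\item The proof of Garrido, Glasner and Tornier \cite[Theorem 3.3]{GGT} is self-contained, and is the most direct one we know. Before the same recursion it establishes the classification of automorphisms, a lemma on products of elliptic elements, a Helly lemma, a fixed point theorem for purely elliptic groups, uniqueness of the minimal subtree and density of attracting points. From these and the dynamics on the boundary it deduces that every semi-tree contains an axis, and Tits' result on normalised subgroups \cite[\S\S2.2--2.4]{GGT}.
\item Garrido and Reid \cite{GarridoReid} recover the locally compact case from a general theory of compression families of subgroups, together with Tits' result on normalised subgroups.
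\end{itemize}

We keep the outline of Tits' argument: a geometric condition is handed down from $G$ to the normalised subgroup $H$, and commutators are taken with a translation in $H$. The saving comes from changing the condition. Instead of the absence of invariant subtrees and ends, we hand down the condition that every semi-tree is \emph{flipped}, that is, moved off itself by some element. Only one short argument involving ends is needed, to obtain this condition for $G$. The condition passes to $H$ because each non-trivial automorphism flips some semi-tree, and its conjugates then flip all the others. A product of two flips at a vertex of degree at least three is a translation whose axis can be written down. This one translation serves for the whole proof.

The individual devices have precedents. The notion of flipping and the use of two flips to make a translation come from Caprace and Sageev \cite{CapraceSageev}, and Lemma \ref{lem:flip} is the case of trees of their Flipping Lemma. We prove it by orienting edges towards an end, as is done for other purposes in \cite[Corollary 2.5]{GGT} and \cite[Lemma 4]{MollerVonk}. That $G$ can move any semi-tree into any other is known; see \cite[Lemma 2.14]{GarridoReid}. Conjugating an element that displaces a small set is a standard step in simplicity proofs for homeomorphism groups \cite{Anderson,Epstein}. The infinite product in Lemma \ref{lem:comm} is Anderson's trick \cite{Anderson}; it is a special case of Tits' recursion, and is also used in \cite[Theorem 1.6(iii)]{GarridoReid}. Our contribution is to combine these devices so that they replace the structure theory listed above. No outside result is used in the proofs.

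Section \ref{sec:notation} fixes notation and recalls Property $P_k$. Section \ref{sec:flip} contains three lemmas on flipping, and Section \ref{sec:simplicity} proves the theorem. Section \ref{sec:further}, which is not needed for the theorem, draws two more conclusions from the same argument.

\section{Preliminaries}\label{sec:notation}

Throughout, $\tree$ is a tree, not necessarily locally finite, and $k\geq1$ is an integer. We identify a subtree with its vertex set. For $G\leq\Aut(\tree)$ and a subtree $X$, the \emph{fixator} $\Fix_G(X)$ consists of the elements of $G$ that fix every vertex of $X$. The vertices within distance $r$ of $X$ form a subtree $X^r$.

Deleting an edge $(v,w)$ leaves two components, called \emph{semi-trees}. We write $\tree_{(v,w)}$ for the one containing $w$, and $\ol A$ for the semi-tree complementary to $A$. The \emph{branches} at a vertex $v$ are the semi-trees $\tree_{(v,w)}$ with $w$ adjacent to $v$. They are the components of $\tree\setminus\{v\}$.

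Paths may be finite, infinite or doubly-infinite. They never backtrack, and so never repeat a vertex. The path from $v$ to $w$ is written $[v,w]$. An \emph{end} is a class of one-way infinite paths, two of them being equivalent when they have a common tail.

For a path $C$, let $\pi$ send each vertex of $\tree$ to the nearest vertex of $C$. The \emph{fibres} $\pi^{-1}(y)$, $y\in C$, partition $\tree$, and an automorphism that fixes $C$ stabilises each of them.

\begin{definition}[{\cite[Definition 6.2]{BEW}}]\label{def:Pk}
A group $G\leq\Aut(\tree)$ has \emph{Property $P_k$} if, for every path $C$ and every family $(f_y)_{y\in C}$ of elements of $\Fix_G(C^{k-1})$, some element of $\Fix_G(C^{k-1})$ agrees with $f_y$ on $\pi^{-1}(y)$ for all $y\in C$.
\end{definition}

In other words, $\Fix_G(C^{k-1})$ is the full direct product of the groups that it induces on the fibres.

\section{Flipping semi-trees}\label{sec:flip}

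This section contains the geometric part of the proof. Property $P_k$ plays no role in it.

\begin{definition}
An automorphism $g$ \emph{flips} a semi-tree $A$ if $g(A)\subseteq\ol A$. A subgroup of $\Aut(\tree)$ is \emph{flipping} if every semi-tree is flipped by one of its elements.
\end{definition}

\begin{lemma}\label{lem:flip}
If $G\leq\Aut(\tree)$ stabilises neither an end nor a proper non-empty subtree, then $G$ is flipping.
\end{lemma}

\begin{proof}
Suppose that no element of $G$ flips $A$. Then any two of the images $g(A)$, $g\in G$, meet. The intersection of all the images is a proper $G$-invariant subtree, so it is empty. Hence every vertex $v$ is missed by some image, which must lie in a branch at $v$. As the images meet pairwise, exactly one branch at $v$ contains an image. Call it $\tree_{(v,s(v))}$. The map $s$ commutes with $G$.

Let $(v,w)$ be an edge. An image missing $v$ lies in $\tree_{(v,w)}$ or in $\tree_{(w,v)}$, and these disjoint semi-trees cannot both contain images. So exactly one of $s(v)=w$ and $s(w)=v$ holds. It follows that the sequence $v,s(v),s^2(v),\dots$ never backtracks, and that the end it represents is the same for adjacent starting vertices, hence for all starting vertices. This end is stabilised by $G$, a contradiction.
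\end{proof}

\begin{lemma}\label{lem:move}
If $L$ is flipping and $A,B$ are semi-trees, then $u(A)\subseteq B$ for some $u\in L$.
\end{lemma}

\begin{proof}
Choose $A'\in\{A,\ol A\}$ not containing the edge that defines $B$. Being connected, $A'$ lies in some $B'\in\{B,\ol B\}$. Now map $A$ into $A'$, and then $B'$ into $B$, each time by the identity or by a flip.
\end{proof}

\begin{lemma}\label{lem:inherit}
Suppose $\tree$ has a vertex $x$ of degree at least three. If $L$ is flipping and normalises a non-trivial group $H\leq\Aut(\tree)$, then $H$ is flipping.
\end{lemma}

\begin{proof}
Let $1\neq h\in H$. We first find a semi-tree $B$ that $h$ flips. If $h.x=x$, then along a path from $x$ to a moved vertex there is an edge $(v,w)$ with $h.v=v$ and $h.w\neq w$. Then $h$ sends $B=\tree_{(v,w)}$ to another branch at $v$. If $h.x\neq x$, let $B$ be a branch at $x$ containing neither $h.x$ nor $h^{-1}.x$. Then $h(B\cup\{x\})$ is connected, misses $x$ and contains $h.x$, so it lies in another branch at $x$.

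Given any semi-tree $A$, Lemma \ref{lem:move} provides $u\in L$ with $u(A)\subseteq B$. Then $hu(A)$ is disjoint from $u(A)$, so $u^{-1}hu\in H$ flips $A$.
\end{proof}

\section{Simplicity}\label{sec:simplicity}

Property $P_k$ is applied twice in this section, first to an edge and then to a doubly-infinite path.

\begin{definition}
Let $G\leq\Aut(\tree)$. As in \cite[Definition 7.2]{BEW}, let $G^{+_k}$ be the normal subgroup of $G$ generated by the groups $\Fix_G(e^{k-1})$, where $e$ runs over the edges. For a semi-tree $A$ put $R(A)=\Fix_G\bigl((\ol A)^{k-1}\bigr)$.
\end{definition}

The fibres over an edge $e$ are the two semi-trees $A$ and $\ol A$ that it defines. An element of $\Fix_G(e^{k-1})$ that is trivial on $\ol A$ lies in $R(A)$, and likewise with $A$ and $\ol A$ exchanged. So Property $P_k$ gives
\begin{equation}\label{eq:split}
\Fix_G(e^{k-1})\subseteq R(A)\,R(\ol A).
\end{equation}

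\begin{lemma}\label{lem:comm}
Let $G\leq\Aut(\tree)$ have Property $P_k$, let $B_1,B_2,B_3$ be distinct branches at a vertex $x$, and let $t\in G$ satisfy $t(\ol{B_1})\subseteq B_2$. Then every $f\in R(B_3)$ equals $gtg^{-1}t^{-1}$ for some $g\in G^{+_k}$.
\end{lemma}

\begin{proof}
Since $x\in\ol{B_1}$ we have $t.x\in B_2$, and since $x\notin B_2$ we have $t^{-1}.x\in B_1$. So the concatenation $C$ of the paths $[t^n.x,t^{n+1}.x]$, $n\in\ZZ$, does not backtrack at $x$, nor therefore at any $t^n.x$. Thus $C$ is a $t$-invariant doubly-infinite path, and the vertices $t^n.x$ are distinct. As $C$ runs from $B_1$ through $x$ into $B_2$, we have $C\subseteq\ol{B_3}$ and $B_3\subseteq\pi^{-1}(x)$.

The group $K=\Fix_G(C^{k-1})\leq G^{+_k}$ therefore contains $f$ and is normalised by $t$, and $t^nft^{-n}\in K$ is trivial outside the fibre $\pi^{-1}(t^n.x)$. By Property $P_k$, the group $K$ contains
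\[
g=\prod_{n\geq0}t^nft^{-n},
\]
meaning the element that agrees with $t^nft^{-n}$ on $\pi^{-1}(t^n.x)$ for each $n\geq0$ and is trivial on all other fibres. Its conjugate $tgt^{-1}$ is the same product taken over $n\geq1$. Hence $g=f\cdot tgt^{-1}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.3]{BEW}}]\label{thm:simple}
Let $G\leq\Aut(\tree)$ have Property $P_k$ and stabilise neither an end nor a proper non-empty subtree. If $H$ is a non-trivial subgroup of $G$ normalised by $G^{+_k}$, then $G^{+_k}\leq H$. Consequently $G^{+_k}$ is trivial or simple.
\end{theorem}

\begin{proof}
We may assume that $G^{+_k}\neq1$. An automorphism of a path that fixes an edge is trivial, so $\tree$ has a vertex with three distinct branches $B_1,B_2,B_3$. The group $G$ is flipping by Lemma \ref{lem:flip}. By Lemma \ref{lem:inherit} so is $G^{+_k}$, and then so is $H$.

By Lemma \ref{lem:move} there is $t\in H$ with $t(\ol{B_1})\subseteq B_2$. Since $(gtg^{-1})t^{-1}\in H$ for all $g\in G^{+_k}$, Lemma \ref{lem:comm} shows that $R(B_3)\leq H$. For any semi-tree $A$, Lemma \ref{lem:move} gives $u\in H$ with $u(A)\subseteq B_3$, and so $R(A)\leq u^{-1}R(B_3)u\leq H$. Now \eqref{eq:split} shows that $G^{+_k}\leq H$.
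\end{proof}

\section{Further Consequences}\label{sec:further}

We end with two by-products of the proof. The first bounds the number of conjugates needed to express a generator of $G^{+_k}$, independently of $\tree$, $G$ and $k$.

\begin{proposition}
Let $G$ be as in Theorem \ref{thm:simple}, let $1\neq h\in G$ and let $e$ be an edge. Then every element of $\Fix_G(e^{k-1})$ is a product of at most eight $G^{+_k}$-conjugates of $h^{\pm1}$.
\end{proposition}

\begin{proof}
Assume that $G^{+_k}\neq1$ and take $B_1,B_2,B_3$ as before. The proof of Lemma \ref{lem:inherit} gives $G^{+_k}$-conjugates $a$ and $b$ of $h$ that flip $\ol{B_1}$ and $\ol{B_2}$ respectively. Since $B_1\subseteq\ol{B_2}$, the element $t=ba$ maps $\ol{B_1}$ into $B_2$. By Lemma \ref{lem:comm}, four conjugates of $h^{\pm1}$ suffice for each element of $R(B_3)$. Lemma \ref{lem:move}, applied to $G^{+_k}$, extends this to every $R(A)$, and \eqref{eq:split} gives the bound.
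\end{proof}

The second concerns groups that are closed in the topology of pointwise convergence, with no independence property assumed. Let $G^{++}$ be the subgroup of $G$ generated by the fixators of semi-trees. In the setting below, M\"oller and Vonk showed that the closure of $G^{++}$ is trivial or topologically simple \cite[Theorem 6]{MollerVonk}. Garrido and Reid showed that $G^{++}$ itself is trivial or abstractly simple when $G$ is locally compact \cite[Corollary 1.9]{GarridoReid}. Our argument does not need local compactness.

\begin{proposition}
Let $G\leq\Aut(\tree)$ be closed and stabilise neither an end nor a proper non-empty subtree. Then $G^{++}$ lies in every non-trivial subgroup of $G$ that it normalises, and so is trivial or abstractly simple.
\end{proposition}

\begin{proof}
Repeat Section \ref{sec:simplicity} with $k=1$ and with the normal subgroup $G^{++}$ in place of $G^{+_k}$. The groups $R(A)=\Fix_G(\ol A)$ generate $G^{++}$, so \eqref{eq:split} is not needed. It remains to check that the infinite product $g$ in Lemma \ref{lem:comm} belongs to $G^{++}$. Its partial products lie in $G$, stabilise every fibre and are eventually constant on each fibre. So they converge to the automorphism $g$, and $g\in G$. Finally $t^n(B_3)\subseteq B_2$ for all $n\geq1$, so $g$ fixes the semi-tree $B_1$.
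\end{proof}

\end{document}
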